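\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On sharp sampling numbers of Besov and Triebel-Lizorkin spaces in the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of the linear and nonlinear sampling numbers of all compact embeddings
$A^s_{p,u}(\Omega)\hookrightarrow A^t_{r,q}(\Omega)$, $s>d/p$, between Besov and Triebel-Lizorkin spaces on a bounded
Lipschitz domain $\Omega\subset\R^d$. For one value of $t$ a power of $\log n$ appears, and in two cases also a power of
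$\log\log n$. This closes the logarithmic gaps left by J.~Vyb\'\i ral for target spaces of smoothness zero and by
A.~Bonito, R.~DeVore, G.~Petrova and J.~W.~Siegel for recovery in $H^{-1}$ in the plane.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We consider two spaces
$$
X=A^s_{p,u}(\Omega),\qquad Y=A^t_{r,q}(\Omega),\qquad s,t\in\R,\quad 0<p,u,r,q\le\infty .
$$
Each letter $A$ stands, independently of the other, for $B$ or $F$ (see Definition \ref{defsp}). The integrability
index of an $F$-space is always finite. Throughout we assume
\begin{equation}\label{ass}
s>\frac dp\qquad\text{and}\qquad s-t>d\Bigl(\frac1p-\frac1r\Bigr)_+ .
\end{equation}
By the first condition the elements of $X$ are continuous functions, and the second one says that $X$ is compactly
embedded into $Y$. The following numbers measure how well $f\in X$ can be recovered in $Y$ from $n$ of its values.

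\begin{dfn}
The $n$-th \emph{sampling number} of the embedding $X\hookrightarrow Y$ is
$$
g_n=\inf_{x_1,\dots,x_n\in\Omega}\ \inf_{\Phi:\C^n\to Y}\ \sup_{\|f|X\|\le1}\|f-\Phi(f(x_1),\dots,f(x_n))|Y\| .
$$
If only linear maps $\Phi$ are admitted, we write $g_n^{\rm lin}$.
\end{dfn}

Two polynomial rates compete here. One is the rate $n^{-(s-t)/d+(1/p-1/r)_+}$ of approximation on a uniform grid. The
other is the rate $n^{-s/d+(1/p-1)_+}$ of numerical integration. They coincide when $t$ equals
$$
\tau:=\sigma_p-d\Bigl(\frac1p-\frac1r\Bigr)_+,\qquad\text{where}\quad \sigma_p:=d\Bigl(\frac1p-1\Bigr)_+ .
$$
We call $t=\tau$ the \emph{borderline case}. Note that $\tau=0$ if $p\ge\max(1,r)$. Away from the borderline the slower
rate is to be expected, that is,
\begin{equation}\label{poly}
g_n\approx g_n^{\rm lin}\approx n^{-\frac{s-\sigma_p}{d}+\frac{(t-\tau)_+}{d}} .
\end{equation}
E.~Novak and H.~Triebel \cite{NT} found the order of the sampling numbers when the target is a Lebesgue space, see also
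\cite{T-S} and \cite[Chapter 4]{T-FS3}. For targets of arbitrary smoothness, J.~Vyb\'\i ral \cite{V-S} proved the following.

\begin{thm}\label{known}
Let $\Omega=(0,1)^d$ and $1\le p,u,r,q\le\infty$.

(i) If $t\ne0$ and $t\ne\tau$, then \eqref{poly} holds.

(ii) If $Y=B^0_{r,q}(\Omega)$, then
$$
n^{-\frac sd+(\frac1p-\frac1r)_+}\lesssim g_n\le g_n^{\rm lin}\lesssim n^{-\frac sd+(\frac1p-\frac1r)_+}(1+\log n)^{1/q}.
$$
\end{thm}

S.~Heinrich \cite{He} treated targets of positive and negative smoothness on Lipschitz domains, in some cases up to
logarithmic factors. The borderline case came up again in the analysis of collocation methods for elliptic equations in
\cite{BDPS}. There $Y=H^{-1}(\Omega)$, and for $d=2$ and $0<p\le1$ the upper and lower bounds differ by a logarithm.

We settle the borderline case for all parameters. The answer always has the form
\begin{equation}\label{main}
g_n\approx g_n^{\rm lin}\approx n^{-\frac{s-\sigma_p}{d}}(\log n)^{\alpha}(\log\log n)^{\beta},\qquad n\ge3 .
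\end{equation}

\begin{thm}\label{thmB}
Let $Y=B^\tau_{r,q}(\Omega)$. Then \eqref{main} holds with $\alpha=(\frac1q-\frac1v)_+$ and $\beta=0$, where
$$
v=\begin{cases}
\infty&\text{if}\quad p\le\min(1,r),\\
p&\text{if}\quad 1<p<r\quad\text{or}\quad r<p<1,\\
\max(r,2)&\text{if}\quad r\le p,\ p>1\quad\text{or}\quad r<p=1 .
\end{cases}
$$
\end{thm}

\begin{thm}\label{thmF}
Let $Y=F^\tau_{r,q}(\Omega)$. Put $w=2$ if $p\ge1$ and $w=p$ if $p<1$. Then \eqref{main} holds with
$$
\alpha=\begin{cases}
0&\text{if}\quad 1<p<r,\\
\frac1r&\text{if}\quad p<r,\ p\le1,\\
(\frac1q-\frac1w)_+&\text{if}\quad r<p\quad\text{or}\quad r=p>1,\\
\max(\frac1p,\frac1q-\frac1w)&\text{if}\quad r=p\le1
\end{cases}
$$
and
$$
\beta=\begin{cases}
\frac12&\text{if}\quad r=p=1,\ q=\frac23,\\
\frac1p&\text{if}\quad r<q=p<1,\\
0&\text{otherwise}.
\end{cases}
$$
\end{thm}

The same proof removes the remaining restrictions from Theorem \ref{known} (i).

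\begin{thm}\label{thmP}
If $t\ne\tau$, then \eqref{poly} holds.
\end{thm}

\begin{rem}
(i) Let $q<\infty$ in Theorem \ref{known} (ii). The upper bound there is sharp only for $p=r=1$ and $p=r=\infty$.
The lower bound is sharp if, and only if, either $p<r$, or $p>1$ and $q\ge\max(r,2)$.

(ii) For $d=2$, $0<p\le1$ and $Y=H^{-1}(\Omega)=B^{-1}_{2,2}(\Omega)$ we obtain
$$
g_n\approx n^{-\frac s2+\frac1p-1}\sqrt{\log n}.
$$
For $p=1$ and the local Hardy space $Y=F^0_{1,2}(\Omega)$ the order is $n^{-s/d}\log n$.

(iii) The orders depend neither on $u$ nor on the type of $X$. Hence they hold also for $X=W^k_1(\Omega)$, $k>d$.
\end{rem}

\section{Notation, definitions and preliminaries}

We write $a_+=\max(a,0)$, $|E|$ for the Lebesgue measure of $E$, and $\|\cdot\|_p$ for the quasi-norm of $L_p(\R^d)$.
The constants hidden in $\lesssim$ and $\approx$ may depend on $\Omega$ and on the parameters of the spaces. For a
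sequence of functions $(u_j)$ we put
$$
\|u_j|\ell_q(L_r)\|=\Bigl(\sum_j\|u_j\|_r^q\Bigr)^{1/q},\qquad
\|u_j|L_r(\ell_q)\|=\Bigl\|\Bigl(\sum_j|u_j|^q\Bigr)^{1/q}\Bigr\|_r ,
$$
with a supremum if $q=\infty$. Both expressions lie between the quasi-norms of $\ell_{\max(r,q)}(L_r)$ and
$\ell_{\min(r,q)}(L_r)$.

\begin{dfn}\label{defsp}
Let $(\phi_j)_{j\ge0}$ be a smooth dyadic resolution of unity on $\R^d$. A tempered distribution $f$ belongs to
$B^t_{r,q}(\R^d)$ if the sequence $(2^{jt}(\phi_j\widehat f)^\vee)_{j\ge0}$ lies in $\ell_q(L_r)$. It belongs to
$F^t_{r,q}(\R^d)$, $r<\infty$, if this sequence lies in $L_r(\ell_q)$. The space $A^t_{r,q}(\Omega)$ consists of the
restrictions to $\Omega$ and carries the quotient quasi-norm.
\end{dfn}

Let $Q_{jm}=2^{-j}(m+[0,1)^d)$, $m\in\Z^d$, be the dyadic cubes of \emph{level} $j\ge0$, and let $\chi_{jm}$ be their
characteristic functions. We fix a large integer $N>s$, and a real compactly supported Daubechies scaling function
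$\psi^0$ and wavelet $\psi^1$ in $C^N(\R)$, the latter with $N$ vanishing moments. For $G\in\{0,1\}^d$ we put
$$
\psi^G=\psi^{G_1}\otimes\dots\otimes\psi^{G_d},\qquad \psi^G_{jm}=\psi^G(2^j\cdot-m).
$$
The type $G=0$ is used only for $j=0$, and the superscript is dropped if $G=(1,\dots,1)$. We denote by $Q^*$ the
concentric dilate of a cube $Q$ by a fixed odd integer, so large that $Q^*_{jm}$ contains the supports of all
$\psi^G_{jm}$. For a function or a finite measure $g$ let
$$
\lambda^G_{jm}(g)=2^{jd}\langle g,\psi^G_{jm}\rangle,\qquad D_jg=\sum_m\max_G|\lambda^G_{jm}(g)|\,\chi_{jm}.
$$
We use four known facts. In (F3) and (F4), each $u_j$ is constant on the cubes of level $j$.

\begin{itemize}
\item[(F1)] If $N$ is large enough, the wavelet expansion identifies $A^t_{r,q}(\R^d)$ with the space of coefficients for
which $(2^{jt}D_jg)_{j\ge0}$ lies in $\ell_q(L_r)$ if $A=B$, or in $L_r(\ell_q)$ if $A=F$. The quasi-norms are
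equivalent, see \cite[Theorem 1.20]{T-W}.

\item[(F2)] We have $\|D_jg|L_p(\ell_2)\|\approx\|g\|_p$ for $1<p<\infty$, and the map
$g\mapsto(\sum_j(D_jg)^2)^{1/2}$ is of weak type $(1,1)$. The first statement is (F1) for $F^0_{p,2}=L_p$. The second
follows from the Calder\'on-Zygmund decomposition \cite[Chapter II]{St}, because the $y$-gradient of the $\ell_2$-valued
kernel $(2^{jd}\psi^G_{jm}(y)\chi_{jm}(x))$ is $O(|x-y|^{-d-1})$.

\item[(F3)] Let $p<r$ and $\delta=d(\frac1p-\frac1r)$. Then
$$
\|2^{-j\delta}u_j|\ell_p(L_r)\|\lesssim\|u_j|L_p(\ell_\infty)\|,\qquad
\|2^{-j\delta}u_j|L_r(\ell_q)\|\lesssim\|u_j|\ell_r(L_p)\|,
$$
the latter for $r<\infty$ and every $q$. These are the embeddings of Jawerth \cite{J} and Franke \cite{Fr}, in the
discrete form given in \cite{V-JF}.

\item[(F4)] For fixed $k\in\Z^d$, the map $(u_j)\mapsto(u_j(\cdot+2^{-j}k))$ is bounded in $\ell_q(L_r)$ and, for
$r<\infty$, in $L_r(\ell_q)$. It is an almost diagonal operator, see \cite[Theorem 3.3]{FJ}.
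\end{itemize}

We denote by $[g]_J$ the quasi-norm of the truncated sequence $(2^{jt}D_jg)_{j=0}^J$, taken in $\ell_q(L_r)$ or in
$L_r(\ell_q)$ according to the type of $Y$. We also put
$$
|g|_{p,J}=\Bigl\|\sum_m\sup_{Q_{Jm}}|g|\;\chi_{Jm}\Bigr\|_p,\qquad
M_jg=\sum_m2^{jd}\Bigl(\int_{Q^*_{jm}}|g|\Bigr)\chi_{jm}.
$$
Clearly $\|g\|_p\le|g|_{p,J}$ and $D_jg\lesssim M_jg$. From now on all functions are supported in a fixed large cube
$W\supset\Omega$. Then $D_jg$ and $M_jg$ vanish outside a fixed bounded set, so their $L_r$-quasi-norms increase with $r$,
up to a constant.

\begin{lem}\label{level}
For $0\le j\le J$ we have
$$
2^{jt}\|M_jg\|_r\lesssim2^{J\sigma_p}2^{j(t-\tau)}|g|_{p,J}.
$$
\end{lem}

\begin{proof}
We have $\|M_jg\|_p\lesssim2^{(J-j)\sigma_p}|g|_{p,J}$. For $p\ge1$ this is H\"older's inequality. For $p<1$ we split each
integral into cubes of level $J$ and use $(\sum a_i)^p\le\sum a_i^p$. It remains to apply the inequality
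\begin{equation}\label{nik}
\|u_j\|_r\lesssim2^{jd(\frac1p-\frac1r)_+}\|u_j\|_p=2^{j(\sigma_p-\tau)}\|u_j\|_p,
\end{equation}
valid for functions $u_j$ which are constant on the cubes of level $j$ and vanish outside a fixed bounded set.
\end{proof}

Let $D^\circ_jg$ be the part of the sum $D_jg$ formed by those $m$ for which $Q^*_{jm}\subset[0,1)^d$. The next lemma
provides bounded functions whose energy is spread evenly over many levels.

\begin{lem}\label{flat}
There are $c,\eta_0>0$ and $j_0\in\N$ with the following property. Let $I$ be a set of $L$ integers $j\ge j_0$, and let
$E\subset[0,1)^d$ have measure at least $1-\eta_0$. Then there is a real function $g$ with $|g|\le\chi_E$, $\int g=0$ and
$$
\sum_{j\in I}\bigl|\{x\in E:D_j^\circ g(x)\ge cL^{-1/2}\}\bigr|\ge cL .
$$
\end{lem}

\begin{proof}
Let $h$ be the sum of all $\psi_{jm}$ with $j\in I$ and $Q^*_{jm}\subset[0,1)^d$. Orthogonality and (F2) give
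$\|h\|_2\approx\|h\|_4\approx\sqrt L$, and therefore $\|h\|_1\gtrsim\sqrt L$. Let $a$ be the mean value of
$\operatorname{sgn}h$ over $E$ and put $g=\frac12(\operatorname{sgn}h-a)\chi_E$. Since $\int h=0$, we get for small $\eta_0$
$$
\sum_{j\in I}\int D^\circ_jg\ \ge\ \int gh\ \ge\ \tfrac12\|h\|_1-\sqrt{\eta_0}\,\|h\|_2\ \ge\ c_1\sqrt L .
$$
On the other hand, $\sum_j\int(D_j^\circ g)^2\lesssim1$. By the Cauchy-Schwarz inequality, the sets
$\{D_j^\circ g\ge\frac12c_1L^{-1/2}\}$, $j\in I$, have total measure at least $c_2L$. Here $c_1$ and $c_2$ do not depend
on $\eta_0$. Intersecting these sets with $E$ removes at most $\eta_0L$, so it suffices to take $\eta_0\le c_2/2$.
\end{proof}

\section{Proofs of the main results}

For $J\ge2$ we put
$$
\Lambda(J)=\begin{cases}2^{J(t-\tau)_+}&\text{if}\quad t\ne\tau,\\ J^\alpha(\log J)^\beta&\text{if}\quad t=\tau.\end{cases}
$$
Theorems \ref{thmB}, \ref{thmF} and \ref{thmP} assert that $g_n$ and $g_n^{\rm lin}$ have the order
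$2^{-J(s-\sigma_p)}\Lambda(J)$ when $n\approx2^{Jd}$. By monotonicity it is enough to consider large $n$.

We fix a wavelet $\psi_{j_1m_1}$ supported in $(0,1)^d$ and a function $0\le\varphi\in C_c^\infty((0,1)^d)$ with
$\int\varphi=1$ and $\langle\varphi,\psi_{j_1m_1}\rangle\ne0$. Let $V_J$ be the span of the bumps $\varphi(2^J\cdot-m)$
with $Q_{Jm}\subset[0,2)^d$. The main work is to prove the following inequality and its sharpness.

\begin{prop}\label{up}
Every bounded measurable function $g$ supported in $W$ satisfies
$$
[g]_J\lesssim2^{J\sigma_p}\Lambda(J)\,|g|_{p,J}.
$$
\end{prop}

\begin{prop}\label{low}
For every large $J$ there is a function $0\ne g\in V_J$, supported in $[0,1]^d$, with
$$
\|g|A^t_{r,q}(\R^d)\|\gtrsim2^{J\sigma_p}\Lambda(J)\,|g|_{p,J}.
$$
\end{prop}

\subsection{Proof of Proposition \ref{up}}

We normalise $g$ by $2^{J\sigma_p}|g|_{p,J}=1$. All sequences are indexed by $0\le j\le J$. In particular, the
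$\ell_q$-quasi-norm is at most $(J+1)^{(1/q-1/v)_+}$ times the $\ell_v$-quasi-norm.

Lemma \ref{level} proves the assertion if $t\ne\tau$. It also covers the $B$-case with $t=\tau$ and $v=\infty$. We assume
$t=\tau$ and go through the other cases.

\medskip\noindent\emph{Step 1: $p<r$.}
Let $p>1$. By (F2) and the first inequality in (F3), $\|2^{jt}D_jg|\ell_p(L_r)\|\lesssim1$. This settles the $B$-case. In
the $F$-case we apply the two inequalities of (F3) one after the other, with an intermediate exponent between $p$ and
$r$, and get $[g]_J\lesssim1$.

If $p\le1$, only the $F$-case is left. The second inequality in (F3) and Lemma \ref{level} give
$$
[g]_J\lesssim\|2^{j\sigma_p}D_jg|\ell_r(L_p)\|\lesssim J^{1/r}.
$$

\medskip\noindent\emph{Step 2: $r\le p$, $r<\infty$ and $p>1$, or $r<p=1$.}
Here $t=0$. By (F2) we have $\|D_jg|L_r(\ell_2)\|\lesssim\|g\|_p\le1$. For $p=1$ this uses that weak $L_1$ embeds into
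$L_r$ on a bounded set. Consequently also $\|D_jg|\ell_{\max(r,2)}(L_r)\|\lesssim1$, and both assertions follow.

\medskip\noindent\emph{Step 3: $r=p=1$, the $F$-case.}
Again $t=0$. By monotonicity in $q$ we may assume $q<1$. For a cube $Q$ of level $j\le J$, let $\lambda_Q$ and $M_Q$ be
the values of $D_jg$ and $M_jg$ on $Q$. We sort the finitely many cubes with $M_Q>0$ into the families
$$
\mathcal A_k=\{Q:2^{k-1}<M_Q\le2^k\},\qquad k\in\Z .
$$
We claim that
\begin{equation}\label{carl}
\sum_{P\in\mathcal A_k,\ P\subset Q}\lambda_P^2|P|\lesssim4^k|Q|,\qquad Q\in\mathcal A_k .
\end{equation}
This follows by a stopping time argument of John-Str\"omberg type, cf. \cite{Str}. The numbers $\lambda_P$, $P\subset Q$,
depend only on $g\chi_{Q^*}$, whose $L_1$-norm is at most $2^k|Q|$. By (F2) there is a constant $C$ such that
$\sum_{P\subset Q}\lambda_P^2\chi_P$ exceeds $C4^k$ only on a set of measure at most $|Q|/2$. Consider the maximal cubes
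$R\in\mathcal A_k$, $R\subset Q$, with
$$
\sum_{P\in\mathcal A_k,\ R\subset P\subset Q}\lambda_P^2>C4^k .
$$
They lie in that set, so $\sum|R|\le|Q|/2$. The cubes $P$ contained in none of them contribute at most $C4^k|Q|$ to
\eqref{carl}. If $\Gamma$ is the best constant in \eqref{carl}, we obtain $\Gamma\le C+\Gamma/2$, and the claim follows.

Let $\mathcal A_{k,l}$ consist of those $Q\in\mathcal A_k$ for which the number of cubes of $\mathcal A_k$ containing $Q$
lies in $[2^l,2^{l+1})$. Here $0\le l\le\log_2(J+1)$. Let $U_{k,l}$ be the union of these cubes. Then
$\sum_l2^l\chi_{U_{k,l}}\le2\sum_{Q\in\mathcal A_k}\chi_Q$. Hence the numbers $z_l=\sum_k2^{k+l}|U_{k,l}|$ satisfy
\begin{equation}\label{zl}
\sum_lz_l\lesssim\sum_QM_Q|Q|\lesssim J .
\end{equation}
Put $\gamma=\frac1q-\frac12$ and
$$
H_l=\Bigl(\sum_k\sum_{Q\in\mathcal A_{k,l}}\lambda_Q^q\chi_Q\Bigr)^{1/q}.
$$
Each point lies in at most $2^l$ cubes of $\mathcal A_{k,l}$. H\"older's inequality therefore gives
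$$
H_l\le\Bigl(\sum_k2^{-k}\sum_{Q\in\mathcal A_{k,l}}\lambda_Q^2\chi_Q\Bigr)^{1/2}
\Bigl(2^l\sum_k2^{\frac k{2\gamma}}\chi_{U_{k,l}}\Bigr)^{\gamma}.
$$
The last sum is comparable with its largest term, so the second factor is
$\lesssim2^{l\gamma}(\sum_k2^k\chi_{U_{k,l}})^{1/2}$. We use the Cauchy-Schwarz inequality and apply \eqref{carl} to the
maximal cubes of $\mathcal A_{k,l}$. This yields
$$
\|H_l\|_1\lesssim2^{l\gamma}\sum_k2^k|U_{k,l}|=2^{l(\gamma-1)}z_l .
$$
By the triangle inequality in $L_{1/q}$, H\"older's inequality and \eqref{zl},
$$
[g]_J\le\Bigl(\sum_l\|H_l\|_1^q\Bigr)^{1/q}\lesssim
J\Bigl(\sum_{0\le l\le\log_2(J+1)}2^{l(\gamma-1)\frac q{1-q}}\Bigr)^{\frac{1-q}q}.
$$
The right-hand side has the order $J$ if $q>\frac23$, $J\sqrt{\log J}$ if $q=\frac23$, and $J^\gamma$ if $q<\frac23$.

\medskip\noindent\emph{Step 4: preparations for $r\le p<1$.}
Now $t=\sigma_p$. Let $\mu=|g|\,dx$ and
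$$
b_j=\sum_m2^{jd}\mu(Q_{jm})^p\chi_{jm}.
$$
The function $2^{jt}D_jg$ is dominated by a sum of boundedly many shifts of $b_j^{1/p}$. By (F4) it suffices to estimate
the quasi-norm of $(b_j^{1/p})$. For $j<J$ let $e_j$ be the function which on each cube of level $j$ equals the mean value
of $b_{j+1}-b_j$. Since $p<1$, we have $e_j\ge0$, and our normalisation gives
\begin{equation}\label{mass}
\int b_j\le\int b_J\le1,\qquad\sum_{j<J}\int e_j\le1 .
\end{equation}
For every $0<\theta<1$ there are constants $\kappa<1$ and $C$ such that
\begin{equation}\label{contr}
\int_Qb_{j+1}^\theta\le\int_Q\bigl(\kappa\,b_j^\theta+C\,e_j^\theta\bigr)\qquad\text{for all cubes $Q$ of level $j<J$}.
\end{equation}
Indeed, let the $2^d$ children of $Q$ have the masses $\xi_i\mu(Q)$, where $\xi_i\ge0$ and $\sum\xi_i=1$. Then
\eqref{contr} reads
$$
2^{-d(1-\theta)}\sum_i\xi_i^{p\theta}\le\kappa+C\Bigl(\sum_i\xi_i^p-1\Bigr)^\theta .
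$$
Choose $\kappa\in(2^{-d(1-\theta)},1)$. Near the vertices of the simplex the left-hand side is smaller than $\kappa$. Away
from the vertices, $\sum\xi_i^p-1$ is bounded from below by a positive constant. This proves \eqref{contr}.

We also need the estimate
\begin{equation}\label{weak}
\sum_j|\{b_j>h\}|\lesssim\min(J,h^{-1}),\qquad h>0 .
\end{equation}
The bound by $J$ is trivial. Put $a_m=\mu(Q_{Jm})$, so that $\sum a_m^p\le1$. On a cube $Q$ of level $j$ we have $b_j>h$
exactly if $\mu(Q)>(h2^{-jd})^{1/p}$. As $\min(1,\cdot)$ is subadditive, the left-hand side of \eqref{weak} is at most
$$
\sum_m\sum_j2^{-jd}\min\bigl(1,a_m(h2^{-jd})^{-1/p}\bigr)\lesssim\sum_m\frac{a_m^p}h\le\frac1h .
$$

\medskip\noindent\emph{Step 5: $r<p<1$.}
Put $\rho=r/p$. Summing \eqref{contr} with $\theta=\rho$ over all cubes of level $j$, we get
$$
\|b_{j+1}\|_\rho^\rho\le\kappa\|b_j\|_\rho^\rho+C'\|e_j\|_1^\rho .
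$$
We take $\ell_{1/\rho}$-norms in $j$, absorb the first term on the right, and use \eqref{mass}. The result is
$\sum_j\|b_j\|_\rho\lesssim1$, that is, $\|b_j^{1/p}|\ell_p(L_r)\|\lesssim1$. This proves the $B$-case. It also proves the
$F$-case with $q<p$, since we may increase $r$ so that $q\le r<p$, and then $\ell_q(L_r)\hookrightarrow L_r(\ell_q)$.

In the $F$-case with $q\ge p$ we may assume $q<\infty$. Put $\theta=q/p$ and $S=(\sum_jb_j^\theta)^{1/\theta}$. For
$y\ge1$, \eqref{weak} gives
\begin{align*}
|\{S>y\}|&\le\sum_j|\{b_j>y\}|+y^{-\theta}\sum_j\int\min(b_j,y)^\theta\\
&\lesssim\frac1y+y^{-\theta}\int_0^yh^{\theta-1}\min(J,h^{-1})\,dh .
\end{align*}
This is $\lesssim1/y$ if $\theta>1$, and $\lesssim\log(Jy)/y$ if $\theta=1$. Since $\rho<1$ and $S$ vanishes outside a
fixed bounded set, we obtain $\|S\|_\rho\lesssim1$ and $\|S\|_\rho\lesssim\log J$, respectively. Finally,
$[g]_J\lesssim\|S\|_\rho^{1/p}$.

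\medskip\noindent\emph{Step 6: $r=p<1$, the $F$-case.}
By monotonicity in $q$ we may assume $\theta=q/p<1$. Put
$$
S_{-1}=0,\qquad S_j=\Bigl(\sum_{i\le j}b_i^\theta\Bigr)^{1/\theta},\qquad
\Sigma=\sum_{j\le J}\int b_j^\theta S_j^{1-\theta}.
$$
The mean value theorem gives $S_j-S_{j-1}\le\theta^{-1}b_j^\theta S_j^{1-\theta}$, so $\|S_J\|_1\le\Sigma/\theta$. Choose
$\epsilon>0$ with $(1+\epsilon)\kappa<1$. We have
$$
S_j^{1-\theta}\le(1+\epsilon)S_{j-1}^{1-\theta}+C_\epsilon b_j^{1-\theta},
$$
and $S_{j-1}$ is constant on the cubes of level $j-1$. Hence \eqref{contr} and \eqref{mass} imply
$$
\Sigma\le(1+\epsilon)\kappa\,\Sigma+C'\int\Bigl(\sum_{j<J}e_j^\theta\Bigr)S_J^{1-\theta}+C'J .
$$
By H\"older's inequality and \eqref{mass}, the integral is at most $J^{1-\theta}\|S_J\|_1^{1-\theta}$. Thus
$$
\|S_J\|_1\lesssim J+J^{1-\theta}\|S_J\|_1^{1-\theta},
$$
and so $\|S_J\|_1\lesssim J+J^{1/\theta-1}$. We conclude that
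$[g]_J\lesssim\|S_J\|_1^{1/p}\lesssim J^{\max(1/p,\,1/q-1/p)}$. \qed

\subsection{Proof of Proposition \ref{low}}\label{seclow}

\noindent\emph{Step 1: the cases without logarithms.}
By the choice of $\varphi$, every $g\in V_J$ satisfies $\|D_{J+j_1}g\|_r\gtrsim|g|_{r,J}$. This settles the case $t>\tau$:
we take a single bump if $p<r$, and the sum of all bumps in $[0,1)^d$ if $p\ge r$.

Moreover, $|\int g|\lesssim\|g|A^t_{r,q}(\R^d)\|$ for $g\in V_J$. This settles all cases with $\Lambda\equiv1$: we take a
single bump if $p<1$, and the sum of all bumps in $[0,1)^d$ if $p\ge1$. From now on, $t=\tau$.

\medskip\noindent\emph{Step 2: reduction to measures.}
Let $\mu$ be a finite signed measure on $[0,1)^d$. If $p>1$, let $\|\mu\|_{(p)}$ be the $L_p$-norm of its density. If
$p=1$, let it be the total variation. If $p<1$, we admit only finite sums $\mu=\sum a_i\delta_{x_i}$ with distinct $x_i$,
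and put $\|\mu\|_{(p)}=(\sum|a_i|^p)^{1/p}$. The function
$$
g_\mu=\sum_m2^{Jd}\mu(Q_{Jm})\,\varphi(2^J\cdot-m)\in V_J
$$
satisfies $|g_\mu|_{p,J}\lesssim2^{-J\sigma_p}\|\mu\|_{(p)}$. Put $K=\lfloor J/2\rfloor$. The wavelets are Lipschitz
continuous, so
\begin{equation}\label{disc}
D_j(g_\mu-\mu)\lesssim2^{j-J}M_jg_{|\mu|},\qquad j\le K .
\end{equation}
By Lemma \ref{level}, $[g_\mu-\mu]_K\lesssim2^{K-J}\|\mu\|_{(p)}$. Hence it suffices to find, for large $K$, a measure
$\mu\ne0$ for which the \emph{ratio} $[\mu]_K/\|\mu\|_{(p)}$ is $\gtrsim\Lambda(K)$. Every value of $\Lambda(K)$ other
than $1$ in Theorems \ref{thmB} and \ref{thmF} is attained by one of the following examples.

\medskip\noindent\emph{Step 3: four simple examples.}

(a) Let $p\le\min(1,r)$, so that $t=d/r-d$. There are $G\ne0$ and $m_0\in\Z^d$ with $\psi^G(-m_0)\ne0$. Otherwise the
wavelet expansion of test functions, evaluated at the origin, would show that $\delta_0\in L_2$. Thus
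$2^{jt}D_j\delta_0\gtrsim2^{jd/r}\chi_{jm_0}$. For $\mu=\delta_0$ the ratio is $\gtrsim K^{1/q}$ in the $B$-case. It is
$\gtrsim K^{1/r}$ in the $F$-case, because $\max_j2^{jd}\chi_{jm_0}\ge\frac12\sum_j2^{jd}\chi_{jm_0}$.

(b) Let $1<p<r$. Take the density $\sum_{K/2<j\le K}2^{jd/p}\psi_{jm_j}$, where the wavelets have disjoint supports in
$[0,1)^d$. In the $B$-case the ratio is $\approx K^{1/q-1/p}$.

(c) Let $p\ge\max(1,r)$. Take as density the function of Lemma \ref{flat} with $E=[0,1)^d$ and $I=\{j:K/2<j\le K\}$.
There are $\gtrsim K$ levels $j$ for which $D_jg\gtrsim K^{-1/2}$ on a set of measure $\gtrsim1$. Likewise, there is a set
of measure $\gtrsim1$ at each point of which $D_jg\gtrsim K^{-1/2}$ for $\gtrsim K$ levels. In both the $B$- and the
$F$-case the ratio is $\gtrsim K^{1/q-1/2}$.

(d) Let $2<r\le p$. For $K/2<j\le K$ choose disjoint slabs of width $1/K$ in $[0,1)^d$. Let $Z_j$ be the set of those $m$
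for which $\psi_{jm}$ is supported in the $j$-th slab. Then $2^{-jd}\#Z_j\approx1/K$, and the density
$\sum_j\sum_{m\in Z_j}\psi_{jm}$ is bounded uniformly in $K$. In the $B$-case the ratio is $\gtrsim K^{1/q-1/r}$.

\medskip\noindent\emph{Step 4: $r\le p<1$.}
With independent uniformly distributed signs $\varepsilon_{lm}$ we put
$$
\mu=\sum_{l=1}^K\ \sum_{m\in\{0,\dots,2^l-1\}^d}\varepsilon_{lm}2^{-ld/p}\delta_{2^{-l}m}.
$$
Then $\|\mu\|_{(p)}\le K^{1/p}$. Let $m_0$ be as in (a), and let $L\approx\log K$ be the largest integer with
$4^{Ld}\le K$. For $K/2<j\le K$ and $0\le a\le L$ we define
$$
E_{j,a}=\bigl\{x\in[\tfrac14,\tfrac34)^d:\lfloor2^jx\rfloor\equiv m_0\ (\mathrm{mod}\ 2^a)\bigr\},\qquad
y_j=\max_{0\le a\le L}2^{ad/p}\chi_{E_{j,a}} .
$$
A point $x\in E_{j,a}$ lies in a cube $Q_{j,2^am+m_0}$. The atom with index $(j-a,m)$ contributes
$\pm2^{jd}2^{-(j-a)d/p}\psi^G(-m_0)$ to a wavelet coefficient of this cube. For at least one of the two values of its
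sign, the whole coefficient is at least as large in modulus. Hence, for each $x$ and $j$, we have
$2^{jt}D_j\mu(x)\gtrsim y_j(x)$ with probability at least $\frac12$. With $\rho=\min(r,q)$ it follows that
$y_j^\rho\lesssim\mathbb E\,(2^{jt}D_j\mu)^\rho$. Both $\ell_{q/\rho}(L_{r/\rho})$ and $L_{r/\rho}(\ell_{q/\rho})$ are
normed spaces. By Minkowski's inequality, there is a choice of signs for which $[\mu]_K$ dominates the corresponding
quasi-norm of $(y_j)$.

As $y_j\ge1$ on $[\frac14,\frac34)^d$, the ratio is $\gtrsim K^{1/q-1/p}$ in both cases.

In the $F$-case with $q=p$ we get more. Regard
$$
Y_j=\sum_{a=0}^L2^{ad}\chi_{E_{j,a}}\le2y_j^p
$$
as random variables on $[\frac14,\frac34)^d$ with normalised Lebesgue measure. They have mean $L+1$ and are bounded by
$2\sqrt K$. Moreover, $Y_j$ depends only on the binary digits of $x$ in the positions $j-L+1,\dots,j$. Therefore
$\sum_jY_j$ has mean $\approx KL$ and variance $\lesssim K^2L$. By Chebyshev's inequality,
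$\sum_jy_j^p\gtrsim K\log K$ on half of the cube. The ratio is thus $\gtrsim(\log K)^{1/p}$.

\medskip\noindent\emph{Step 5: $r=p=1$ and $q=\frac23$, the $F$-case.}
We construct a probability measure $\mu$ with $[\mu]_K\gtrsim K\sqrt{\log K}$. It arises by iterating one building block.
The block contributes $(\log K)^{3/2}$, but uses only about $\log K$ levels on average.

Let $k$ run from a large constant $k_0$ to the largest integer with $2^{k+2}\le K$. We define families $\mathcal R_k$ of
dyadic cubes by induction. Take every cube $Q\subset[0,1)^d$ of level $2^{k+2}$ which is not contained in a cube of an
earlier family. Select in it one cube $R$ of level $2^{k+2}+k$, put $R$ into $\mathcal R_k$, and write $\widehat R=Q$.
Since $2^{k+2}+k\le2^{k+3}$, all the selected cubes are disjoint. Their total measure is at most
$\sum_{k\ge k_0}2^{-kd}\le\eta_0$. Let $E$ be the complement of their union in $[0,1)^d$. For each $k$, the cubes
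$\widehat R$, $R\in\mathcal R_k$, cover $E$.

Let $h_k$ be the function of Lemma \ref{flat} for $E$ and $I_k=\{j:2^k\le j<2^{k+1}\}$. Given signs $\varepsilon_k$, we put
$$
w_R=a\,2^{-k}\int_{\widehat R}(\chi_E+\varepsilon_kh_k)\ge0,\qquad R\in\mathcal R_k .
$$
The constant $a\approx1$ is chosen so that $\sum_Rw_R=1$. It does not depend on the signs, because $\int h_k=0$. For all
signs,
\begin{equation}\label{depth}
\sum_Rw_R\,\mathrm{level}(R)\le C\log K .
\end{equation}
For a probability measure $\nu$ on $[0,1)^d$ let $\nu'=\sum_Rw_R\nu_R$, where $\nu_R$ is the image of $\nu$ under the
dilation and translation mapping $[0,1)^d$ onto $R$. If $j\in I_k$, then $\lambda^G_{jm}(\nu')$ is an affine function of
$\varepsilon_k$ with slope
$$
a\,2^{-k}\bigl(\lambda^G_{jm}(h_k)+O(2^{j-2^{k+2}})\bigr).
$$
For large $k_0$ the error term is negligible compared with $2^{-k/2}$. By Lemma \ref{flat}, the average over all signs of
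$\sum_{j\in I_k}\int_E(D_j^\circ\nu')^{2/3}$ is $\gtrsim2^k(2^{-3k/2})^{2/3}=1$. We sum over $k$ and use Jensen's
inequality. For each $\nu$ we can then fix the signs so that
\begin{equation}\label{block}
\int_E\Bigl(\sum_{j\le K/2}(D_j^\circ\nu')^{2/3}\Bigr)^{3/2}\gtrsim(\log K)^{3/2}.
\end{equation}

Let $\nu_0$ be the Lebesgue measure on $[0,1)^d$ and $\nu_i=\nu_{i-1}'$. We put $\mu=\nu_T$ with
$T=\lfloor K/(4C\log K)\rfloor$. The unit cube forms generation $0$. The cubes of generation $i+1$ are the copies of the
selected cubes inside the cubes of generation $i$. The cubes of one generation are disjoint and carry all the mass of
$\mu$. On a cube $R$ of generation $i<T$, the measure $\mu$ equals $\mu(R)(\nu_{T-i})_R$.

Let $E_R$ be the copy of $E$ in $R$. These sets are disjoint, also across generations. As \eqref{block} involves only
wavelets supported in the unit cube, rescaling gives
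$$
\int_{E_R}\Bigl(\sum_{j\le K}(D_j\mu)^{2/3}\Bigr)^{3/2}\gtrsim\mu(R)(\log K)^{3/2}
\qquad\text{if}\quad\mathrm{level}(R)\le K/2 .
$$
By \eqref{depth}, the $\mu$-average of the levels in generation $i<T$ is at most $Ci\log K\le K/4$. So the cubes of level
at most $K/2$ carry at least half of the mass of each such generation. Summing over all of them, we arrive at
$[\mu]_K\gtrsim T(\log K)^{3/2}\approx K\sqrt{\log K}$. \qed

\subsection{Proof of the upper bounds in Theorems \ref{thmB}, \ref{thmF} and \ref{thmP}}

We use local polynomial reproduction, as in \cite{NT} and \cite{V-S}. Let $\omega\in C_c^\infty(\R^d)$ satisfy
$\sum_m\omega(\cdot-m)=1$, and put $\omega_m=\omega(2^J\cdot-m)$. For every $m$ we choose a closed cube of side $c2^{-J}$
within distance $c'2^{-J}$ of $2^{-J}m$. Since $\Omega$ satisfies an interior cone condition, this cube can be taken inside
$\Omega$ whenever the support of $\omega_m$ meets $\Omega$. Let $P_m$ be the tensor product Lagrange interpolation on the
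regular grid of $N^d$ points in this cube, and put
$$
\mathcal Sg=\sum_m\omega_mP_mg .
$$
On $\Omega$ this is a linear method which uses $\lesssim2^{Jd}$ values of $g$, all at points of $\Omega$. For $0\le k\le N$,
\begin{equation}\label{interp}
|\nabla^k\mathcal Sg|_{p,J}\lesssim2^{Jk}|g|_{p,J},\qquad
|\nabla^k(g-\mathcal Sg)|_{p,J}\lesssim2^{J(k-N)}|\nabla^Ng|_{p,J}.
\end{equation}
The first estimate holds cube by cube, with the supremum of $|g|$ taken over boundedly many neighbouring cubes. The second
follows by subtracting a Taylor polynomial of degree $N-1$, which $\mathcal S$ reproduces.

Let $\|f|X\|\le1$. We expand an extension of $f$ into wavelets and drop those which vanish on $\Omega$. This gives an
extension $\tilde f=\sum_{j\ge0}f_j$, where $f_j$ collects the terms of level $j$ and $\|D_j\tilde f\|_p\lesssim2^{-js}$.
The series converges uniformly, and
$$
|\nabla^Nf_j|_{p,J}\lesssim2^{j(N-s)}\quad(j\le J),\qquad
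|f_j|_{p,J}\lesssim2^{(j-J)d/p}2^{-js}\quad(j>J).
$$
The error $e=\tilde f-\mathcal S\tilde f$ is supported in $W$, if $W$ was chosen large enough. We write it as
$$
e=h+\sum_{j>J}f_j,\qquad h=\sum_{j\le J}(f_j-\mathcal Sf_j)-\sum_{j>J}\mathcal Sf_j .
$$
Since $d/p<s<N$, \eqref{interp} gives $|e|_{p,J}\lesssim2^{-Js}$ and $|\nabla^Nh|_{p,J}\lesssim2^{J(N-s)}$. By the
vanishing moments of the wavelets, we have for $j>J$
$$
\|D_je\|_p\lesssim2^{-jN}|\nabla^Nh|_{p,J}+\|D_j\tilde f\|_p\lesssim2^{-js}.
$$
We use Proposition \ref{up} for the levels $j\le J$, and \eqref{nik} together with \eqref{ass} for the levels $j>J$. By (F1),
$$
\|f-\mathcal S\tilde f|Y\|\lesssim2^{-J(s-\sigma_p)}\bigl(\Lambda(J)+2^{J(t-\tau)}\bigr)\lesssim2^{-J(s-\sigma_p)}\Lambda(J).
$$
This is the required bound for $g_n^{\rm lin}$, and $g_n\le g_n^{\rm lin}$. \qed

\subsection{Proof of the lower bounds in Theorems \ref{thmB}, \ref{thmF} and \ref{thmP}}

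After a dilation and a translation we may assume $[0,2]^d\subset\Omega$. Multiplication by a smooth cut-off function shows
that $\|g|Y\|\approx\|g|A^t_{r,q}(\R^d)\|$ for $g\in V_J$. Such functions satisfy
$\|D_jg\|_p\lesssim2^{-(j-J)N}|g|_{p,J}$ for $j>J$. Together with Lemma \ref{level}, the inequality $s>\sigma_p$ and
Proposition \ref{up}, this yields
\begin{equation}\label{VJ}
\|g|X\|\lesssim2^{Js}|g|_{p,J},\qquad\|g|Y\|\lesssim2^{J\sigma_p}\Lambda(J)|g|_{p,J},\qquad g\in V_J .
\end{equation}

Let $\eta>0$ be a small constant, and let $J$ be the least integer with $n\le\eta2^{Jd}$. Given $x_1,\dots,x_n\in\Omega$, we
call a cube of level $J$ \emph{occupied} if it contains one of these points. It suffices to find $f\in V_J$ which vanishes
on the occupied cubes and satisfies
\begin{equation}\label{fool}
|f|_{p,J}\lesssim1,\qquad\|f|Y\|\gtrsim2^{J\sigma_p}\Lambda(J).
\end{equation}
Indeed, no method based on these points distinguishes $f$ from $-f$, and $\|f|X\|\lesssim2^{Js}$.

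Let $g$ be the function of Proposition \ref{low}, normalised by $|g|_{p,J}=1$.

\medskip\noindent\emph{Case 1: $p<\infty$.}
For $z\in2^{-J}\{0,\dots,2^J-1\}^d$ we have $g(\cdot-z)\in V_J$. Let $g_z$ be the restriction of this translate to the
occupied cubes. As $z$ varies, each bump of $g$ lands on a given cube at most once. The average of $|g_z|_{p,J}^p$ over $z$
is therefore at most $n2^{-Jd}\le\eta$. We choose $z$ with $|g_z|_{p,J}\le\eta^{1/p}$ and put $f=g(\cdot-z)-g_z$. The
quasi-norm of $A^t_{r,q}(\R^d)$ is translation invariant, so \eqref{VJ} gives
$$
\|f|Y\|\ge(c-C\eta^{1/p})\,2^{J\sigma_p}\Lambda(J),
$$
with $c,C>0$ independent of $\eta$. This is \eqref{fool} if $\eta$ is small.

\medskip\noindent\emph{Case 2: $p=\infty$ and $r<\infty$.}
The quantities $\sigma_p$, $\tau$ and $\Lambda$ do not change if $p$ is replaced by $\tilde p=\max(r,2)$. The restriction
$g_0$ of $g$ to the occupied cubes satisfies $|g_0|_{\tilde p,J}\le\eta^{1/\tilde p}$. We apply the second estimate in
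\eqref{VJ} with $\tilde p$ to $g_0$, and see that $f=g-g_0$ satisfies \eqref{fool}.

\medskip\noindent\emph{Case 3: $p=r=\infty$.}
If $t\ne0$, the lower bound follows from Case 2 and the embedding
$B^t_{\infty,q}(\Omega)\hookrightarrow B^t_{2,q}(\Omega)$. Let $t=0$. We take $g=g_\mu$ with $\mu$ from example (d) of
Section \ref{seclow}, and again $f=g-g_0$. By \eqref{disc}, $\lambda_{jm}(g)\ge\frac12$ for $K/2<j\le K$ and $m\in Z_j$.
Bessel's inequality gives
$$
\sum_{j,m}2^{-jd}|\lambda_{jm}(g_0)|^2\lesssim\eta .
$$
As $2^{-jd}\#Z_j\approx1/K$, there are at most $C\eta K$ levels $j$ at which $|\lambda_{jm}(g_0)|>\frac14$ for all
$m\in Z_j$. At all the other levels in $(K/2,K]$ we have $\|D_jf\|_\infty\ge\frac14$. For small $\eta$ it follows that
$\|f|Y\|\gtrsim J^{1/q}$, which is \eqref{fool}. \qed

\begin{thebibliography}{99}

\bibitem{BDPS} A.~Bonito, R.~DeVore, G.~Petrova and J.~W.~Siegel, \emph{Convergence and error control of consistent PINNs
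for elliptic PDEs}, arXiv:2406.09217.

\bibitem{Fr} J.~Franke, \emph{On the spaces $F^s_{pq}$ of Triebel-Lizorkin type: pointwise multipliers and spaces on
domains}, Math. Nachr. 125 (1986), 29--68.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces},
J. Funct. Anal. 93 (1990), 34--170.

\bibitem{He} S.~Heinrich, \emph{Randomized approximation of Sobolev embeddings, II and III}, J. Complexity 25 (2009),
455--472 and 473--507.

\bibitem{J} B.~Jawerth, \emph{Some observations on Besov and Lizorkin-Triebel spaces}, Math. Scand. 40 (1977), 94--104.

\bibitem{NT} E.~Novak and H.~Triebel, \emph{Function spaces in Lipschitz domains and optimal rates of convergence for
sampling}, Constr. Approx. 23 (2006), 325--350.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University
Press, Princeton, 1970.

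\bibitem{Str} J.-O.~Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces},
Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{T-S} H.~Triebel, \emph{Sampling numbers and embedding constants}, Proc. Steklov Inst. Math. 248 (2005), 268--277.

\bibitem{T-FS3} H.~Triebel, \emph{Theory of function spaces III}, Birkh\"auser, Basel, 2006.

\bibitem{T-W} H.~Triebel, \emph{Function spaces and wavelets on domains}, European Mathematical Society, Z\"urich, 2008.

\bibitem{V-S} J.~Vyb\'\i ral, \emph{Sampling numbers and function spaces}, J. Complexity 23 (2007), 773--792.

\bibitem{V-JF} J.~Vyb\'\i ral, \emph{A new proof of the Jawerth-Franke embedding}, Rev. Mat. Complut. 21 (2008), 75--82.

\end{thebibliography}

\end{document}
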